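\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An exact Osgood criterion for flows\\ driven by multi-indices rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which moduli of continuity of the coefficients guarantee uniqueness for scalar rough differential equations driven by multi-indices rough paths of any regularity $\gamma\in(0,1)$. The answer is one integral condition of Osgood type, coupling the drift and the noise coefficient, which is both necessary and sufficient. It admits vector fields strictly rougher than the borderline class $\mathrm{Lip}^{1/\gamma}$ of Davie and Friz--Victoir, and it is also exact for systems driven by geometric or branched rough paths. We also lower the regularity needed to translate the driving rough path.
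\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about uniqueness for the scalar rough differential equation (RDE)
\begin{equation}\label{RDE}
\dd Y_t=f_0(Y_t)\,\dd t+\sum_{i=1}^d f_i(Y_t)\,\dd X^i_t,\qquad t\in[0,T],
\end{equation}
where $X$ is $\gamma$-H\"older for some $\gamma\in(0,1)$. We write $f=(f_1,\dots,f_d)$ and
\[
p=1/\gamma,\qquad N=\lfloor p\rfloor,\qquad n=\lceil p\rceil-1 .
\]
Uniqueness for $f\in\CC^\alpha$ with $\alpha>p$ goes back to Lyons \cite{Lyo} for geometric rough paths; see \cite{Gub,ZY} for branched ones. For $p<3$, Davie \cite{Dav} reached the borderline class $\mathrm{Lip}^p$ and gave systems without uniqueness for each $1<\alpha<p$. Friz and Victoir \cite[Chapter 10]{FV} extended the borderline result to geometric rough paths with arbitrary $p$. Drifts with an Osgood modulus were treated by Galeati, Leahy and Nilssen \cite{GLN}, for $2\le p<3$ and $f\in\CC^3_b$.

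For scalar equations, trees can be replaced by multi-indices. The corresponding rough paths were defined by Linares \cite{Lin}. Bellingeri, Bruned and Hou \cite{BBH} gave them a solution theory using the flow method of \cite{Bai,KL}, which is compared with the fixed point method in \cite{BHLZ}. The main theorem of \cite{BBH} states that \eqref{RDE} has a unique local flow solution if $f\in\CC^{\alpha_1}$ and $f_0\in\CC^{\alpha_2}$ with $\alpha_1>N$ and $\alpha_2>1$. It also states that the flow is global for bounded or linear coefficients, and it describes translations of order $M$ when $\alpha_1>MN$.

Our aim is to replace these sufficient conditions by an exact one, as Osgood's theorem does for ordinary differential equations. Let us first explain informally where the condition comes from. Suppose that $f^{(n)}$ has modulus of continuity $\omega$. The driver can run through a loop of size $h$ in time $h^p$, and such a loop can multiply the distance between two nearby solutions by about $1+h^n\omega(h)$. Loops of all sizes can be run simultaneously. Two solutions at distance $r$ should therefore be able to separate at the exponential rate $\sum h^{n-p}\omega(h)$, where the sum is over dyadic $h\in[r,1]$. Uniqueness should hold exactly when this rate does not allow them to leave each other in finite time.

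We now fix the function spaces. A \emph{modulus} is a continuous, concave, non-decreasing function on $[0,\infty)$ which vanishes at $0$. Throughout, $\omega_0$ and $\omega$ are moduli and $\omega\not\equiv0$. If $p\in\N$ we assume that $\omega(r)\lesssim r^\theta$ on $[0,1]$ for some $\theta\in(0,1]$. This is the requirement $\alpha_1>N-1$ under which solutions are defined in \cite{BBH}. If $p\notin\N$ we assume nothing more and put $\theta=1$.

We write $f\in\CC^{n,\omega}$ if $f$ is of class $C^n$ and $|f^{(n)}(x)-f^{(n)}(y)|\lesssim\omega(|x-y|)$ on each compact set. The subscript $b$ means that this bound is global and that $f,\dots,f^{(n)}$ are bounded. We write $\CC^{k,\theta}$ when the modulus is $r^\theta$, so that $\CC_b^{n,\omega}\subset\CC_b^{N-1,\theta}$. For the drift, $f_0\in\CC_+^{\omega_0}$ means that $f_0$ is continuous and satisfies the one-sided bound $f_0(x)-f_0(y)\lesssim\omega_0(x-y)$ for $x\ge y$ in each compact set. Finally, we set
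\begin{equation}\label{Lambda}
\Lambda(r)=1+\frac{\omega_0(r)}{r}+\int_r^1\frac{\omega(h)}{h^{p-n}}\,\frac{\dd h}{h},\qquad 0<r\le1,
\end{equation}
and consider the Osgood condition
\begin{equation}\label{O}\tag{O}
\int_0^1\frac{\dd r}{r\,\Lambda(r)}=\infty .
\end{equation}
Our main result collects Theorems \ref{thm:unique}, \ref{thm:nonunique} and \ref{thm:translation} and Proposition \ref{prop:global}.

\begin{theorem}\label{main}
Let $\gamma\in(0,1)$.
\begin{enumerate}
\item[(i)] Suppose that \eqref{O} holds. For every multi-index rough path $\X$ of regularity $\gamma$, every $f\in\CC^{n,\omega}$ and every $f_0\in\CC_+^{\omega_0}$, equation \eqref{RDE} has a unique maximal solution from each initial condition. These solutions form the unique maximal flow solution, which is continuous. It is global if $f$ is in $\CC_b^{n,\omega}$ or is affine, and $yf_0(y)\lesssim1+y^2$.
\item[(ii)] Suppose that \eqref{O} fails, and let $d=2$. There are $f\in\CC_b^{n,\omega}$, a bounded non-decreasing $f_0\in\CC_+^{\omega_0}$, and a multi-index rough path of regularity $\gamma$ induced by a weakly geometric one, such that \eqref{RDE} has two solutions starting from $0$ which differ at every positive time. No flow solution is continuous.
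\item[(iii)] In the setting of (i), let $T_\ell$ be a translation of order $M$ and let $f\in\CC^{n+M-1,\omega}$. Then the solutions driven by $T_\ell\X$ with mollified coefficients converge to the unique solution driven by $\X$ with the translated coefficients $f_0^\ell,f^\ell$.
\end{enumerate}
\end{theorem}

For example, take $\omega_0(r)=r$ and $\omega(r)=r^{p-n}(\log\log\frac1r)^{\kappa}$ near $0$, with $\kappa\ge0$. Then $\Lambda(r)\asymp\log\frac1r\,(\log\log\frac1r)^\kappa$, so uniqueness holds throughout the class if and only if $\kappa\le1$. The class $\mathrm{Lip}^p$ is the case $\kappa=0$. With a two-sided bound on the drift, \eqref{O} is also the exact condition for systems (Theorem \ref{thm:systems}). To our knowledge both directions are new for these as well, even in the Young case $p<2$.

\begin{remark}\label{rem:compare}
If $p\in\N$, the hypotheses of (i) on both $f$ and $f_0$ are strictly weaker than those of \cite{BBH}. If $p\notin\N$, part (i) covers every $\alpha_1\ge p$, and part (ii) shows that the uniqueness statement of \cite{BBH} is false in the remaining range $N<\alpha_1<p$; see Remark \ref{rem:false}. In the H\"older scale, part (iii) asks for $M-1+p$ derivatives, which is less than $MN$ whenever $M,N\ge2$.
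\end{remark}

The proof of (i) follows Davie's strategy of bounding the time in which the distance between two solutions can double. Davie also noticed that his argument leaves room for an iterated logarithm in the regularity of the \emph{driver} \cite[Remark 5]{Dav}. Using the sign of a bounded variation term in dimension one is in the spirit of \cite{DGHT}. The main new construction is the one behind (ii). It starts from the classical fact that fast commutator loops create a drift, see \cite{FO}. We nest such loops over many scales, in a vector field built so that each scale contributes separately. A sharp criterion of a different kind, for a reflected equation and in terms of the modulus of the driver, is due to Gassiat \cite{Gas}.

The paper is organised as follows. Section \ref{sec2} recalls multi-index rough paths, writes Chen's relation as an identity between Euler increments (Lemma \ref{lem:chen}), and estimates the defect in their composition (Lemma \ref{lem:defect}). In Section \ref{sec3} we construct solutions, bound the doubling time (Proposition \ref{prop:doubling}) and deduce well-posedness. In Section \ref{sec4} we show that this bound is essentially attained (Proposition \ref{prop:stage}) and assemble the counterexample. Section \ref{sec5} treats translations.

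\section{Rough paths and Euler increments over multi-indices}\label{sec2}

We recall what we need from \cite{Lin,BBH}, and then prove the two estimates on which the solution theory rests.

\subsection{Algebraic preliminaries}

A multi-index is a monomial $z^\beta=\prod z_{(i,k)}^{\beta(i,k)}$ in variables indexed by $0\le i\le d$ and $k\ge0$. Its degree is $|\beta|=\sum\beta(i,k)$, and it is \emph{populated} if $\sum k\beta(i,k)=|\beta|-1$. Let $\mathfrak M$ be the set of populated multi-indices, and $\mathfrak M_0$ the subset of those which contain no $z_{(0,k)}$. The symmetry factor and the elementary differential are
\[
S(z^\beta)=\prod(k!)^{\beta(i,k)},\qquad \Upsilon_f[z^\beta]=\prod\big(f_i^{(k)}\big)^{\beta(i,k)} .
\]
A forest $w=z^{\beta_1}\bullet\dots\bullet z^{\beta_q}$ is an unordered list of elements of $\mathfrak M$, and its degree is $|w|=\sum|\beta_j|$. Its symmetry factor $S(w)$ is $\prod S(z^{\beta_j})$ times the factorials of the multiplicities. It acts on functions as the operator $\mathcal D_f[w]=\big(\prod_j\Upsilon_f[z^{\beta_j}]\big)\partial^q$. By \cite[Section 2]{BBH}, forests span a graded Hopf algebra with a product $\star$ and the deshuffle coproduct, and for smooth coefficients
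\begin{equation}\label{morphism}
\mathcal D_f[w\star w']=\mathcal D_f[w]\circ\mathcal D_f[w'] .
\end{equation}

\begin{definition}
A \emph{multi-index rough path} of regularity $\gamma$ is a family $\X_{s,t}=\sum_{|w|\le N}\X_{s,t}(w)\,w/S(w)$, $0\le s\le t\le T$, whose coefficients are multiplicative for $\bullet$, such that $\X_{s,u}\star\X_{u,t}=\X_{s,t}$ up to degree $N$, $\X_{s,t}(z_{(0,0)})=t-s$, and
\[
|\X_{s,t}(z^\beta)|\lesssim|t-s|^{\gamma|\beta|_\gamma}.
\]
Here $|\beta|_\gamma$ counts the variables $z_{(0,k)}$ with weight $p$ and the others with weight $1$.
\end{definition}

The \emph{Euler increments} of $\X$ are
\[
F^l_{s,t}=\sum_{z^\beta\in\mathfrak M_0,\ |\beta|=l}\frac{\Upsilon_f[z^\beta]}{S(z^\beta)}\,\X_{s,t}(z^\beta),\qquad F_{s,t}=\sum_{l=1}^NF^l_{s,t}.
\]
By the population condition, $\partial^qF^l_{s,t}$ is a polynomial in $f,\dots,f^{(l+q-1)}$ with coefficients of size $O(|t-s|^{l\gamma})$. We use this fact without further mention.

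\begin{lemma}\label{lem:chen}
For $f$ of class $C^{N-1}$ and $s\le u\le t$,
\begin{equation}\label{chen}
F_{s,t}=F_{s,u}+\sum_{l=1}^N\sum_{q=0}^{N-l}\frac{\partial^qF^l_{u,t}}{q!}\sum_{\substack{k_1,\dots,k_q\ge1\\k_1+\dots+k_q\le N-l}}F^{k_1}_{s,u}\cdots F^{k_q}_{s,u},
\end{equation}
where the innermost sum equals $1$ for $q=0$.
\end{lemma}

\begin{proof}
At a given point both sides depend only on the $(N-1)$-jet of $f$, so we may take $f$ smooth. We also take $f_0=0$. By multiplicativity, the part of $\mathcal D_f[\X_{s,u}]$ of degree $k$ is
\[
\sum_{q}\frac1{q!}\sum_{k_1+\dots+k_q=k}F^{k_1}_{s,u}\cdots F^{k_q}_{s,u}\,\partial^q .
\]
In particular $\mathcal D_f[\X_{u,t}](\mathrm{id})=\mathrm{id}+F_{u,t}$. Now apply \eqref{morphism} to Chen's relation, evaluate on $\mathrm{id}$, and keep the degrees $1,\dots,N$.
\end{proof}

\subsection{The composition defect}

Fix $s\le u\le t$ with $0<t-s\le1$, and put
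\[
h=(t-s)^\gamma,\qquad\Gamma(y,x)=F_{s,u}(y)+F_{u,t}(x)-F_{s,t}(y),\qquad R(y,x)=x-y-F_{s,u}(y).
\]
We also set
\[
\Theta(h,\eps)=\begin{cases}\min\{h\,\omega(\eps),\ \eps\,\omega(h)\},&p\notin\N,\\ \min\{\omega(\eps),\ \omega(h)\},&p\in\N.\end{cases}
\]
Concavity gives $\omega(Cr)\le C\omega(r)$ for $C\ge1$, and $r\lesssim\omega(r)$ for $r\le1$.

\begin{lemma}\label{lem:defect}
Write $R=R(y,x)$ and $R'=R(y',x')$.
\begin{enumerate}
\item[(a)] If $f\in\CC_b^{N-1,\theta}$, then $|\Gamma(y,x)|\lesssim h^{N+\theta}+h|R|$.
\item[(b)] If $f\in\CC_b^{n,\omega}$, $|R|,|R'|\le C_0h^N$ and $|y-y'|,|x-x'|\le\eps\le1$, then
\[
|\Gamma(y,x)-\Gamma(y',x')|\lesssim h^N\Theta(h,\eps)+h|R-R'| .
\]
\end{enumerate}
The constants depend on $f$ and $\X$ only through their norms, and in (b) also on $C_0$.
\end{lemma}

\begin{proof}
Let $v=x-y=\sum_kF^k_{s,u}(y)+R$. Expand $F^l_{u,t}(y+v)$ to order $N-l$ and use \eqref{chen}. This gives $\Gamma=P+\sum_{l=1}^NT_l$, where
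\begin{align*}
P&=\sum_{l=1}^{N}\sum_{q=1}^{N-l}\frac{\partial^qF^l_{u,t}(y)}{q!}\Big(v^q-\sum_{k_1+\dots+k_q\le N-l}F^{k_1}_{s,u}(y)\cdots F^{k_q}_{s,u}(y)\Big),\\
T_l&=v^{N-l}\int_{[0,1]}\big(G_l(y+\xi v)-G_l(y)\big)\,\mu_l(\dd\xi),\qquad G_l=\partial^{N-l}F^l_{u,t}.
\end{align*}
Here $\mu_N=\delta_1$, and $\mu_l(\dd\xi)=(1-\xi)^{N-l-1}\dd\xi/(N-l-1)!$ for $l<N$. Give $F^k$ and its derivatives the degree $k$, and give $R$ the degree $N$. After expanding $v^q$, every monomial of $P$ has degree at least $N+1$ and contains a factor $\partial^qF^l_{u,t}(y)$.

(a) If $R=0$, then $|v|\lesssim h$, so $|P|\lesssim h^{N+1}$ and $|T_l|\lesssim h^{N+\theta}$. In general,
\[
|\Gamma(y,x)-\Gamma(y,x-R)|=|F_{u,t}(x)-F_{u,t}(x-R)|\lesssim h|R|+h^N|R|^\theta .
\]
We conclude because $h^N|R|^\theta\le h^{N+\theta}+h^{N+\theta-1}|R|$ and $N+\theta\ge2$.

(b) Let $\sigma(r)=r$ if $p\notin\N$, and $\sigma=\omega$ if $p\in\N$. Polynomials in $f,\dots,f^{(N-1)}$ have modulus $O(\sigma)$, and
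\begin{equation}\label{sigma}
h\,\sigma(\eps)\lesssim\sigma(h)\sigma(\eps)\lesssim\Theta(h,\eps).
\end{equation}
With $v'=x'-y'$ we have $|v|,|v'|\lesssim h$ and
\begin{equation}\label{vv}
|v-v'|\lesssim h\,\sigma(\eps)+|R-R'| .
\end{equation}
Changing one factor at a time shows that $P$ changes by $O(h^{N+1}\sigma(\eps)+h|R-R'|)$.

For $l<N$, replacing the prefactor $v^{N-l}$ of $T_l$ by $(v')^{N-l}$ costs $O(h^{N-1}\sigma(h)|v-v'|)$. Since $N\ge2$ in this case, \eqref{sigma} and \eqref{vv} give the required bound. It remains to estimate $h^{N-l}|E|$, where
\[
E=G_l(y+\xi v)-G_l(y)-G_l(y'+\xi v')+G_l(y').
\]
Suppose that $p\in\N$. The points $y+\xi v$ and $y'+\xi v'$ are at distance at most $\eps$. Pairing the four terms in the two possible ways gives $|E|\lesssim h^l\Theta(h,\eps)$.

Suppose that $p\notin\N$. Then $G_l'$ is $O(h^l)$ and has modulus $O(h^l\omega)$. We replace $v'$ by $v$ at a cost $O(h^l|v-v'|)$. What is left equals
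\[
\int_0^{\xi v}\big(G_l'(y+r)-G_l'(y'+r)\big)\dd r=\int_{y'}^y\big(G_l'(r+\xi v)-G_l'(r)\big)\dd r,
\]
which is $O(h^l\Theta(h,\eps))$. Again \eqref{sigma} and \eqref{vv} finish the proof.
\end{proof}

\section{Solution theory under the Osgood condition}\label{sec3}

In this section $\X$ is a fixed multi-index rough path of regularity $\gamma$. We first construct individual solutions, and obtain the flow from their uniqueness.

\subsection{Davie solutions}

\begin{definition}
A continuous path $Y$ is a \emph{(Davie) solution} of \eqref{RDE} if, on each compact subinterval of its domain,
\[
J_{s,t}:=Y_t-Y_s-\int_s^tf_0(Y_r)\,\dd r-F_{s,t}(Y_s)=O(|t-s|^{a})\quad\text{for some }a>1 .
\]
A \emph{flow solution} is a map $(s,t,y)\mapsto\varphi_{s,t}(y)$, defined on a relatively open neighbourhood of $\{s=t\}$ in $\{0\le s\le t\le T\}\times\R$, such that $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ where both sides are defined, and $\varphi_{s,\cdot}(y)$ is a solution starting from $y$ at time $s$, with a locally uniform bound on $J$.
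\end{definition}

If $f_0$ is H\"older continuous, the integral can be replaced by $(t-s)f_0(Y_s)$, which gives the expansion used in \cite[Section 3]{BBH}. Put $\nu=\gamma(N+\theta)\in(1,1+\gamma]$. The next proposition adapts the discrete argument of \cite{Dav}; see \cite{ABZ} for related bounds in the branched setting.

\begin{proposition}\label{prop:apriori}
Let $f\in\CC_b^{N-1,\theta}$ and let $f_0$ be continuous. For $\tau=t-s\le1$, every solution satisfies
\begin{equation}\label{apriori}
|J_{s,t}|\le C\tau^{\nu}+C\tau^\gamma\int_s^t|f_0(Y_r)|\,\dd r,
\end{equation}
where $C$ depends on the data only through the norms of $f$ and $\X$. If $f_0$ is bounded, there is a solution up to time $T$ from every initial condition.
\end{proposition}

\begin{proof}
Let $Y$ be any function on a uniform grid $(t_i)$ of $[s,t]$, and let $r_i=Y_{t_{i+1}}-Y_{t_i}-F_{t_i,t_{i+1}}(Y_{t_i})$ and $V=\sum|r_i|$. We claim that
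\begin{equation}\label{discrete}
\Big|Y_t-Y_s-F_{s,t}(Y_s)-\sum r_i\Big|\le C\tau^\nu+C\tau^\gamma V .
\end{equation}
For an interval $I$ with endpoints in the grid, let $\tilde J_I$ be the expression inside the absolute value, formed on $I$. It vanishes if $I$ is a single step. If $I=[s',t']$ is split at $u$ into $I'$ and $I''$, then, with $\Gamma$ and $R$ taken for $s'\le u\le t'$,
\[
\tilde J_I-\tilde J_{I'}-\tilde J_{I''}=\Gamma(Y_{s'},Y_u),\qquad R(Y_{s'},Y_u)=\tilde J_{I'}+\sum_{[t_i,t_{i+1}]\subset I'}r_i .
\]
Starting from $[s,t]$, repeatedly split every interval which is not a single step at a grid point nearest to its midpoint. After $j$ rounds, the intervals still to be split have length at most $\tau_j=(2/3)^j\tau$. Let $\Sigma_j$ be the sum of the $|\tilde J_I|$ at that point. Lemma \ref{lem:defect}(a) gives
\[
\Sigma_j\le(1+C\tau_j^\gamma)\Sigma_{j+1}+C\tau\tau_j^{\nu-1}+C\tau_j^\gamma V .
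\]
Since $\Sigma_j=0$ for large $j$ and $\prod_j(1+C\tau_j^\gamma)$ is bounded, \eqref{discrete} follows.

If $Y$ is a solution, then $r_i=\int_{t_i}^{t_{i+1}}f_0(Y_r)\dd r+O(|t_{i+1}-t_i|^a)$, and refining the grid gives \eqref{apriori}.

For existence, define $Y$ on a uniform grid by prescribing $r_i=(t_{i+1}-t_i)f_0(Y_{t_i})$. By \eqref{discrete}, the linear interpolations are uniformly $\gamma$-H\"older. A subsequence converges uniformly as the mesh tends to $0$. Passing to the limit in \eqref{discrete} shows that the limit is a solution.
\end{proof}

\begin{remark}\label{rem:stability}
The same compactness argument gives stability. Let $(f_0^j,f^j)$ be bounded in $C_b\times\CC_b^{N-1,\theta}$ and converge to $(f_0,f)$ in $C_{\rm loc}\times C^{N-1}_{\rm loc}$, and let the initial times and values converge. By \eqref{apriori}, any corresponding solutions are uniformly H\"older, and each limit point solves the limiting equation. If that equation has only one solution, the whole sequence converges uniformly.
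\end{remark}

\subsection{Uniqueness and the solution flow}

The function $\Lambda$ is non-increasing. Hence, for any $\lambda>1$,
\begin{equation}\label{series}
\eqref{O}\iff\sum_{k\ge1}\frac1{\Lambda(\lambda^{-k})}=\infty .
\end{equation}

\begin{proposition}[Doubling time]\label{prop:doubling}
Let $f\in\CC_b^{n,\omega}$, and let $f_0$ be bounded and continuous with $f_0(x)-f_0(y)\lesssim\omega_0(x-y)$ for all $x\ge y$. There is $c>0$ with the following property. If $0<\eps\le1/2$ and the difference $Z=Y-Y'$ of two solutions satisfies $Z_s=\eps/2$, $Z_t=\eps$ and $0\le Z\le\eps$ on $[s,t]$, then
\[
t-s\ge c/\Lambda(\eps^2).
\]
\end{proposition}

\begin{proof}
We may assume that $\tau=t-s\le1$. Let $K^\pm=\int_s^t(f_0(Y_r)-f_0(Y'_r))_\pm\,\dd r$ and $V=K^++K^-$. Then $K^+\lesssim\tau\omega_0(\eps)\le\tau\eps\Lambda(\eps^2)$.

Let $\bar J=J-J'$, and let $\Sigma_j$ be the sum of $|\bar J|$ over the $2^j$ dyadic subintervals of $[s,t]$. Put $h_j=(2^{-j}\tau)^\gamma$. By \eqref{apriori}, $\Sigma_j\to0$. When one of these subintervals is split at its midpoint, \eqref{apriori} also gives $|R|,|R'|\lesssim h_j^p\le h_j^N$. Moreover, $R-R'$ is the sum of $\bar J$ and of the integral of $f_0(Y)-f_0(Y')$, both taken over the left half. Lemma \ref{lem:defect}(b) therefore yields
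\[
\Sigma_j\le(1+Ch_j)\Sigma_{j+1}+C\tau h_j^{N-p}\Theta(h_j,\eps)+Ch_jV .
\]
The function $\Theta(\cdot,\eps)$ is non-decreasing and $\Theta(2h,\eps)\le2\Theta(h,\eps)$. Iterating, and comparing the sum over $j$ with an integral, we get
\begin{equation}\label{Jbar}
|\bar J_{s,t}|\lesssim\tau\Psi(\eps)+\tau^\gamma V,\qquad\Psi(\eps)=\int_0^1\Theta(h,\eps)\,h^{N-p-1}\dd h .
\end{equation}

We claim that $\Psi(\eps)\lesssim\eps\Lambda(\eps^2)$. If $p\notin\N$, then $n=N$ and
\[
\Psi(\eps)\le\frac{\omega(\eps)\eps^{n+1-p}}{n+1-p}+\eps\int_\eps^1\omega(h)h^{n-p-1}\dd h\lesssim\eps\int_{\eps/2}^1\omega(h)h^{n-p-1}\dd h\le\eps\Lambda(\eps^2).
\]
If $p\in\N$, splitting the integral at $h=\eps^{1/\theta}$ gives $\Psi(\eps)\lesssim\eps+\omega(\eps)\log\frac1\eps$. Since $\omega(h)/h$ is non-increasing,
\begin{equation}\label{logbound}
\omega(\eps)\log\frac1\eps\le\eps\int_{\eps^2}^\eps\frac{\omega(h)}{h^2}\,\dd h\le\eps\Lambda(\eps^2),
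\end{equation}
and the claim follows.

Next, $|F^l_{s,t}(Y_s)-F^l_{s,t}(Y'_s)|\lesssim\tau^\gamma\eps$, except when $l=N=p$. In that case the bound is $\tau\omega(\eps)$, which is $O(\tau\eps\Lambda(\eps^2))$ by \eqref{logbound}. Altogether,
\[
\frac\eps2=Z_t-Z_s\le K^+-K^-+C\tau^\gamma(K^++K^-)+C\tau^\gamma\eps+C\tau\eps\Lambda(\eps^2).
\]
If $C\tau^\gamma>1/4$ we are done, because $\Lambda\ge1$. Otherwise the terms containing $K^-$ have a non-positive sum, and we obtain $\eps/4\lesssim\tau\eps\Lambda(\eps^2)$.
\end{proof}

\begin{theorem}\label{thm:unique}
Assume \eqref{O}, and let $f\in\CC^{n,\omega}$ and $f_0\in\CC_+^{\omega_0}$. For every $(s,y)$ there is a unique maximal solution $\varphi_{s,\cdot}(y)$ starting from $y$ at time $s$. It is either defined on $[s,T]$ or unbounded. The map $\varphi$ is a continuous flow solution, and every flow solution is a restriction of it.
\end{theorem}

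\begin{proof}
Assume first the global bounds of Proposition \ref{prop:doubling}. Solutions exist by Proposition \ref{prop:apriori}. Suppose that the difference $Z$ of two solutions starts from $0$ and later becomes positive. For each large $k$ there is a time interval on which $Z$ goes from $2^{-k-1}$ to $2^{-k}$, and in whose interior it lies strictly between these values. These intervals have disjoint interiors and lengths at least $c/\Lambda(4^{-k})$. This contradicts \eqref{series}, so solutions are unique. The flow property follows from uniqueness, continuity from Remark \ref{rem:stability}, and the uniform bound on $J$ from \eqref{apriori}.

In general, let $K$ be a compact interval. Multiply $f$ by a smooth cut-off equal to $1$ near $K$, and compose $f_0$ with the projection onto $K$. The new coefficients satisfy the global bounds, and solutions with values in $K$ are unaffected. Letting $K$ increase to $\R$ gives the maximal solution and its uniqueness. If a trajectory stays in the interior of $K$ up to time $t$, then nearby trajectories do too, by continuity of the truncated flow. So the domain of $\varphi$ is open, and the remaining properties are inherited from the truncated flows.
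\end{proof}

\subsection{Global solutions and systems}

Non-explosion follows by adding up crossing times, as in \cite{Yin}. For $I=[x,x+\rho]$, let $\|f\|_I$ be the norm of $\rho^{-1}f(x+\rho\,\cdot)$ in $\CC^{N-1,\theta}([0,1])$.

\begin{proposition}\label{prop:global}
In Theorem \ref{thm:unique}, suppose that for each sign $\pm$ there are compact intervals $I_k$ with disjoint interiors, tending to $\pm\infty$, such that
\[
\sum_k\Big(1+\|f\|_{I_k}^p+|I_k|^{-1}\sup_{I_k}(\pm f_0)_+\Big)^{-1}=\infty .
\]
Then all solutions are defined up to time $T$. This holds if $yf_0(y)\lesssim1+y^2$ and $f$ is in $\CC_b^{n,\omega}$ or is affine.
\end{proposition}

\begin{proof}
Suppose that a solution crosses $I=[x,x+\rho]$ upwards in time $\tau$ without leaving it, and put $H=1+\|f\|_I$. Replace $Y$ by $(Y-x)/\rho$, dilate time by $H^p$, and replace $\X_{s,t}(z^\beta)$ by $H^{|\beta|}\X_{s/H^p,t/H^p}(z^\beta)$ for $z^\beta\in\mathfrak M_0$. The H\"older constants of $\X$ do not change. By the population condition, the new noise coefficient is $(H\rho)^{-1}f(x+\rho\,\cdot)$. It extends from $[0,1]$ to $\R$ with norm $O(1)$ in $\CC_b^{N-1,\theta}$. If $H^p\tau\le1$, then \eqref{apriori} gives
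\[
1\le K^+-K^-+CH\tau^\gamma(1+K^++K^-),\qquad K^\pm=\rho^{-1}\int(f_0(Y_r))_\pm\,\dd r,
\]
where the integral is over the original crossing. So either $H\tau^\gamma\gtrsim1$ or $K^+\ge1/3$. In both cases $\tau\gtrsim(H^p+\rho^{-1}\sup_I(f_0)_+)^{-1}$.

A solution which is unbounded above crosses all but finitely many $I_k$, and this takes infinite time. The argument at $-\infty$ is the same. For the last assertion, use $\pm[k,k+1]$ if $f\in\CC_b^{n,\omega}$, and $\pm[2^k,2^{k+1}]$ if $f$ is affine.
\end{proof}

\begin{theorem}\label{thm:systems}
Let $e\ge1$ and $d\ge2$. Consider \eqref{RDE} in $\R^e$, driven by a branched $\gamma$-H\"older rough path, with $f\in\CC^{n,\omega}$ and $|f_0(x)-f_0(y)|\lesssim\omega_0(|x-y|)$ on compact sets. Maximal Davie solutions are unique for all such equations if and only if \eqref{O} holds. The same is true for weakly geometric drivers.
\end{theorem}

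\begin{proof}
Let $F^l_{s,t}$ be the part of the Euler expansion indexed by trees with $l$ vertices. With $\partial^qF^l_{u,t}$ read as a $q$-linear map, \eqref{chen} is the composition law for B-series \cite{HW}. The proofs of Lemma \ref{lem:defect}, Proposition \ref{prop:apriori} and \eqref{Jbar} then apply in $\R^e$, with integrals of $G_l'$ taken along segments and $V=\int_s^t|f_0(Y_r)-f_0(Y'_r)|\dd r$. If $|Z|\le\eps$, we now have $V\lesssim\tau\omega_0(\eps)$. So Proposition \ref{prop:doubling} holds for $|Z|$, and uniqueness follows as in Theorem \ref{thm:unique}, with balls in place of intervals. For the converse, add $e-1$ constant coordinates to the example of Theorem \ref{thm:nonunique} below. Its driver is weakly geometric, hence also branched.
\end{proof}

\section{Non-uniqueness without the Osgood condition}\label{sec4}

We will take $f=(1,g)$. We first choose one solution $Y$ and the second driver $W=X^2$, and then read $X^1$ from the equation. Without drift, $Y+Z$ is another solution exactly when
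\begin{equation}\label{Zeq}
\dd Z=\big(g(Y+Z)-g(Y)\big)\dd W .
\end{equation}
The task is therefore to make $\int g'(Y)\dd W$ as large as the regularity of $g$ and $(Y,W)$ permits.

\subsection{Loops and splines}

For a Lipschitz path $x$, let $\mathbf S_{s,t}(x)$ be its signature truncated at level $N$, and put
\[
[x]_\gamma=\sup_{s<t}\frac{\|\mathbf S_{s,t}(x)\|}{|t-s|^\gamma}.
\]
Here $\|\cdot\|$ is the Carnot--Carath\'eodory norm. It is subadditive, and $\|\mathbf S_{s,t}(x)\|$ is at most the length of $x$ on $[s,t]$. We use two standard facts, on time intervals of length at most $T$.
\begin{enumerate}
\item[(R1)] If $\phi$ is a vector-valued one-form of class $\CC_b^{N-1,\theta}$, where $N+\theta>p$, then $[\int\phi(x)\dd x]_\gamma$ is bounded in terms of $[x]_\gamma$ and the norm of $\phi$. See \cite{Lyo} or \cite[Section 10.6]{FV}.
\item[(R2)] If $v$ is a Lipschitz path, then $[x+v]_\gamma$ is bounded in terms of $[x]_\gamma$ and the Lipschitz constant of $v$. See \cite[Section 9.4]{FV}.
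\end{enumerate}

Put $m=n+1=\lceil p\rceil\ge2$. Let $\mathsf h$ and $\mathsf v$ be a horizontal and a vertical step of size $h$ in the $(Y,W)$-plane. Define $w_0=\mathsf v$ and $w_{i+1}=\mathsf h\,w_i\,\mathsf h^{-1}w_i^{-1}$, where the inverse is time reversal. We call $w_m$ the \emph{loop of size $h$}. It has $L=3\cdot2^m-2$ steps. It is a commutator of length $m+1>N$, so its truncated signature is trivial. If it starts at abscissa $x$, its abscissae stay in $[x,x+mh]$, and induction on $i$ gives
\begin{equation}\label{loop}
\int_{w_m}\psi(Y)\,\dd W=h\,\Delta_h^m\psi(x),\qquad\text{where }\Delta_h\psi=\psi(\cdot+h)-\psi .
\end{equation}

Let $B(x)=\frac1{m!}\sum_{i=0}^{m+1}(-1)^i\binom{m+1}i(x-i)_+^m$ be the cardinal B-spline. It is of class $C^{n}$ and supported in $[0,m+1]$, and $B^{(m)}=(-1)^i\binom mi$ on $(i,i+1)$. Put $\varkappa=2^{-m-1}$, and let $\Phi$ be the $2m$-periodic function equal to $\varkappa B(x-m+1)$ on $[0,2m]$. It has the following properties.
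\begin{itemize}
\item $\Phi$ is of class $C^n$, and $\Phi,\dots,\Phi^{(n)}$ vanish on $2m\Z$.
\item $\Phi^{(m)}$ is constant between consecutive integers and takes both signs in each period. Its non-zero values have absolute value in $[\varkappa,1/2]$.
\item $\Delta_1^m\Phi'(0)=\varkappa B'(1)>0$.
\end{itemize}

Since $p>1$, we can fix a multiple $\lambda$ of $2m$ so large that
\begin{equation}\label{eta}
\eta:=\frac{(4m+1)\lambda+L}{\lfloor\lambda^p\rfloor}\qquad\text{satisfies}\qquad\varrho:=\frac1{1+\varkappa}+2\eta<1 .
\end{equation}
In particular $\eta<1/2$. For the rest of this section,
\[
h_j=\lambda^{-j},\qquad a_j=\omega(h_j)h_j^{n-p},\qquad b_j=\frac{\omega(h_j)}{h_j},\qquad A_k=\sum_{j=1}^ka_j,\qquad\eps_k=h_k^{m+1}.
\]
The sequence $b_j$ is non-decreasing. Since $a_j\le b_j=o(1/h_j)$, we have $A_j=o(1/h_j)$. Constants below do not depend on $j$ or $k$.

\subsection{One amplification stage}

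\begin{proposition}\label{prop:stage}
There are constants $C$ and $A_*$ such that, whenever $A_k\ge A_*$, there exist a function $g$ and a piecewise linear path $(Y,W)$ on an interval $[0,\tau]$, starting at the origin, with the following properties.
\begin{enumerate}
\item[(a)] The support of $g$ and the range of $Y$ lie in $[0,\lambda/A_k]$. The function $g$ is of class $C^n$, and $|g^{(n)}(x)-g^{(n)}(y)|\le C\omega(|x-y|)$.
\item[(b)] $\tau\le C/A_k$, the signature $\mathbf S_{0,\tau}(Y,W)$ is trivial, and $[(Y,W)]_\gamma\le C$.
\item[(c)] The solution of \eqref{Zeq} with $Z_0=\eps_{k+1}$ satisfies $0<Z\le C\eps_k$ and $Z_\tau\ge\eps_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the scales.} Define $j_0$ by $h_{j_0}\le1/A_k<h_{j_0-1}$, and put $I_*=[0,h_{j_0-1}]\subset[0,\lambda/A_k]$. If $A_*$ is large, so is $j_0$, and then $A_{j_0}\le1/(2\lambda h_{j_0})<A_k/2$. In particular $j_0<k$.

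Divide $\{j_0+1,\dots,k\}$ into blocks according to the value of $\lfloor\log_2\omega(h_j)\rfloor$. Put $\chi_j=1$ if $j$ is the last element of its block. Put $\chi_j=0$ for all other $j$, including $j_0$. If $j^*$ is the last element of the block of $j$, then $a_j\le2\lambda^{-(p-n)(j^*-j)}a_{j^*}$. Hence, for all $i\ge0$,
\begin{equation}\label{select}
\sum_j\chi_ja_j\asymp A_k,\qquad\sum_{j>i}\chi_j\,\omega(h_j)\le4\,\omega(h_{i+1}).
\end{equation}

\emph{Step 2: the vector field.} A \emph{$j$-cell} is an interval $[ih_j,(i+1)h_j]\subset I_*$ with $i\in\Z$. Start from $D_{j_0-1}=0$ and $u_{j_0-1}=1$. For $j_0\le j\le k$, define on $I_*$
\[
g_j=\chi_j\,u_{j-1}\,b_jh_j^m\,\Phi(\cdot/h_j),\qquad D_j=D_{j-1}+g_j^{(m)},\qquad u_j=1-|D_j|/b_j,
\]
and extend $g_j$ by zero. By induction, $D_j$ and $u_j$ are constant inside each $j$-cell. Each $(j-1)$-cell is a union of periods of $\Phi(\cdot/h_j)$. So $g_j$ is of class $C^n$, it is a polynomial of degree at most $m$ on each $j$-cell, and $g_j'$ vanishes on $h_{j-1}\Z$.

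The factor $u_{j-1}$ measures how much room is left in the bound $|D_{j-1}|\le b_{j-1}$. Since $|D_{j-1}|/b_j\le1-u_{j-1}$ and $|\Phi^{(m)}|\le1/2$,
\begin{equation}\label{u1}
0<u_{j-1}/2\le u_j\le1,\qquad\text{and}\qquad u_j\ge u_{j-1}\ \text{ if }\chi_j=0 .
\end{equation}
Call a $j$-cell \emph{favourable} if $\chi_j=0$, or if $g_j^{(m)}\ne0$ and $g_j^{(m)}D_{j-1}\le0$ on it. Every period of $\Phi(\cdot/h_j)$ in $I_*$ contains a favourable cell. On such a cell, if $\chi_j=1$, we have $|D_j|/b_j\le\max\{1-u_{j-1}-\varkappa u_{j-1},1/2\}$, that is,
\begin{equation}\label{u2}
u_j\ge\min\{(1+\varkappa)u_{j-1},\,1/2\}.
\end{equation}

Let $g=\sum_jg_j$, and suppose that $h_{i+1}<r=|x-y|\le h_i$. The function $\sum_{j\le i}g_j^{(n)}$ is Lipschitz with constant at most $b_i$, and $b_ir\le\omega(r)$. Also $\|g_j^{(n)}\|_\infty\lesssim\chi_j\omega(h_j)$. By \eqref{select}, $|g^{(n)}(x)-g^{(n)}(y)|\lesssim\omega(r)$. Since $g$ is supported in $I_*\subset[0,1]$, this proves the assertions on $g$ in (a), and also
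\begin{equation}\label{gbounds}
\|g'\|_\infty\lesssim1,\qquad\mathrm{Lip}(g')\le b_k\lesssim h_k^{-1}.
\end{equation}

\emph{Step 3: the path.} Put $\delta_{j_0}=h_{j_0}^p$, $q_j=\lfloor\delta_j/h_{j+1}^p\rfloor$ and $\delta_{j+1}=\delta_j/q_j$. By induction,
\[
h_j^p\le\delta_j\le2h_j^p,\qquad\lfloor\lambda^p\rfloor\le q_j\le2\lambda^p .
\]
A \emph{$j$-step} lasts for time $\delta_j$ and starts at a point of $h_j\Z^2$. It is either idle, or a horizontal or vertical move by $\pm h_j$ at constant speed. Each $j$-step will have a \emph{home}, which is a $(j-1)$-cell containing all its abscissae.

We begin with one idle $j_0$-step at the origin, with home $I_*$. Let $j<k$, and let $\mathsf e$ be a $j$-step with home $I$, starting at abscissa $y$. Choose a favourable $j$-cell $I'\subset I$ whose left endpoint $x$ satisfies $|x-y|\le2mh_j$. Replace $\mathsf e$ by the following $q_j$ steps of generation $j+1$, which we call its children:
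\begin{enumerate}
\item at most $2m\lambda$ horizontal steps from $y$ to $x$;
\item as many loops of size $h_{j+1}$ as the total $q_j$ allows;
\item the horizontal steps back from $x$ to $y$;
\item the step $\mathsf e$ itself, cut into $\lambda$ equal pieces;
\item fewer than $L$ idle steps.
\end{enumerate}
The children in the loops get the home $I'$, which contains their abscissae because $m\le\lambda$. Every other child gets any $j$-cell in $I$ which contains its abscissae. By \eqref{eta}, the proportion of children outside the loops is at most $\eta$. We stop at generation $k$. This gives a path on $[0,\delta_{j_0}]$ with abscissae in $I_*$, which we call a \emph{cycle}.

Each replacement preserves the truncated signature. So the cycle has trivial signature, and its signature over the time interval of any $j$-step has norm at most $h_j$. Decompose an interval $[s,t]$ into the maximal time intervals of steps which it contains, and at most two parts of $k$-steps. There are at most $4\lambda^p$ maximal intervals of each generation $j$, and there are none unless $h_j\le(t-s)^\gamma$. A part of a $k$-step of duration $\delta\le\delta_k$ has length at most $h_k\delta/\delta_k\le\delta^\gamma$. By subadditivity, $\|\mathbf S_{s,t}\|\lesssim(t-s)^\gamma$.

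\emph{Step 4: the gain of one cycle.} For a $j$-step $\mathsf e$, let $U(\mathsf e)\in(0,1]$ be the value of $u_{j-1}$ on its home. Let $H_j$ be the average of $1/U$ over all $j$-steps, so that $H_{j_0}=1$. If $\chi_j=0$, then $H_{j+1}\le H_j$ by \eqref{u1}. If $\chi_j=1$, then \eqref{u2} applies to the children in the loops and \eqref{u1} to the others, so
\[
H_{j+1}\le\frac{H_j}{1+\varkappa}+2+2\eta H_j=\varrho H_j+2 .
\]
Thus $H_j\le2/(1-\varrho)$ for all $j$. For $j>j_0$, at least half of the $\delta_{j_0}/\delta_j$ steps of generation $j$ belong to loops of size $h_j$. The function $U$ is constant on each loop, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{sumU}
\sum_{\text{loops of size }h_j}U\asymp\frac{\delta_{j_0}}{\delta_j}\asymp\delta_{j_0}h_j^{-p}.
\end{equation}

Consider a loop of size $h_j$. It starts at the left endpoint $x$ of its home. For $i<j$, the function $g_i'$ is a polynomial of degree less than $m$ on that home. For $i>j$, it vanishes on $h_j\Z$. So only $g_j$ contributes to \eqref{loop}, and the integral of $g'(Y)\dd W$ along the loop is
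\begin{equation}\label{oneloop}
h_j\Delta^m_{h_j}g_j'(x)=\varkappa B'(1)\,\chi_j\,U\,a_jh_j^p\ge0 .
\end{equation}
Later replacements cut the vertical steps of this loop into pieces. These keep their abscissae and are run within the time interval of the loop. Every vertical $k$-step arises in this way from exactly one loop. Hence the integral $G$ of $g'(Y)\dd W$ over the cycle is the sum of \eqref{oneloop} over all loops. By \eqref{sumU} and \eqref{select},
\[
G\asymp\delta_{j_0}\sum_j\chi_ja_j\asymp\delta_{j_0}A_k,\qquad\text{and}\qquad\delta_{j_0}A_k\le1 .
\]
At any time, at most one loop of each size is in progress. These loops contribute at most $\sum_jLh_j\|g'\|_\infty\lesssim1$ in absolute value, while the completed loops contribute a number in $[0,G]$. So all partial integrals over the cycle are bounded by a constant.

\emph{Step 5: conclusion.} Put $Q=1+(m+1)\log\lambda$, and let $(Y,W)$ consist of $\lceil Q/G\rceil$ consecutive cycles. Its duration is $\tau\lesssim1/A_k$. Complete cycles have trivial signature, so (b) follows from Step 3. By Step 4 there is a constant $C_1$ such that
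\[
\int_0^\tau g'(Y)\dd W\ge Q,\qquad\sup_{t\le\tau}\Big|\int_0^tg'(Y)\dd W\Big|\le C_1 .
\]
The total variation of $W$ is at most $\tau h_k/\delta_k\lesssim h_k^{1-p}$. The solution $Z$ stays positive, because $0$ solves \eqref{Zeq}. By \eqref{gbounds},
\[
\Big|\log\frac{Z_t}{\eps_{k+1}}-\int_0^tg'(Y)\dd W\Big|\lesssim h_k^{-p}\sup_{[0,t]}Z .
\]
As long as $Z\le e^{C_1+2}\eps_{k+1}$, the right-hand side is $O(h_k^{m+1-p})=O(h_k)$. If $A_*$, and hence $k$, is large, the left-hand side is then at most $1$. By continuity, $Z\le e^{C_1+1}\eps_{k+1}$ on $[0,\tau]$, and $Z_\tau\ge e^{Q-1}\eps_{k+1}=\eps_k$.
\end{proof}

\subsection{Two solutions with the same initial value}

\begin{theorem}\label{thm:nonunique}
If \eqref{O} fails, the conclusion of Theorem \ref{main}(ii) holds with $f=(1,g)$ and $g$ compactly supported. If moreover $\omega_0=0$, then $f_0=0$ and there are two global flow solutions whose values $\varphi_{0,t}(0)$ differ for every $t>0$.
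\end{theorem}

\begin{proof}
Put $c_k=\omega_0(h_k)/h_k$ and $\tau_k=1/(A_k+c_k)$. Since $\Lambda(h_k)\asymp A_k+c_k$, \eqref{series} gives $\sum\tau_k<\infty$. Also $\tau_k\gtrsim h_k$, so $\eps_k=o(\tau_k)$. Let $y_k=4\lambda\sum_{i\ge k}\tau_i$. We only use indices $k\ge k_0$, with $k_0$ large.

\emph{The stages.} For each $k$ we define $g$ and $f_0'$ on the window $[y_{k+1},y_k]$, and a piece of the path $(Y,W)$ which we call stage $k$. The stage starts at $(y_{k+1},0)$ with an amplification phase of one of two kinds.
\begin{itemize}
\item If $A_k\ge c_k$, then $A_k\ge1/(2\tau_k)\ge A_*$. We use the function and the path of Proposition \ref{prop:stage}, shifted by $y_{k+1}$. Both lie in the left half of the window. We put $f_0'=0$ on the window.
\item If $A_k<c_k$, we put $g=0$ and $f_0'=c_k\mathbf 1_{[y_{k+1},y_{k+1}+\eps_k]}$ on the window. The path rests for a time $(m+1)(\log\lambda)/c_k$.
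\end{itemize}
A travel phase follows, in which $W=0$ and $Y$ moves from $y_{k+1}$ to $y_k$ at unit speed.

Stage $k$ lasts for a time $O(\tau_k)$. So we can run it on $[t_{k+1},t_k]$, where $t_k\downarrow0$ and $t_{k_0}\le T$. We put $(Y_0,W_0)=(0,0)$ and keep the path constant after $t_{k_0}$. Outside the windows we put $g=f_0'=0$, and we take $f_0(0)=0$.

\emph{The coefficients.} The pieces of $g$ have disjoint supports and their $C^n$ norms tend to $0$, so $g$ is of class $C^n$. At most two pieces contribute to $g^{(n)}(x)-g^{(n)}(y)$, so $g\in\CC_b^{n,\omega}$.

Over an interval of length $r\le1$ inside the $k$-th window, $f_0$ increases by at most $c_k\min\{r,\eps_k\}\le\omega_0(r)$. Over the whole window it increases by at most $c_k\eps_k\lesssim\omega_0(1)\tau_k$. Hence $f_0$ is bounded and non-decreasing, and
\[
f_0(y+r)-f_0(y)\le2\omega_0(r)+C\omega_0(1)r\lesssim\omega_0(r)\qquad\text{for }0\le r\le1 .
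\]
It is locally Lipschitz on $(0,\infty)$, and it vanishes if $\omega_0=0$.

\emph{The rough path.} An interval $[s,t]\subset(0,T]$ meets at most two amplification phases without containing them, and complete amplification phases have trivial signature. At all other times the speed is at most $1$. So $\|\mathbf S_{s,t}(Y,W)\|\lesssim(t-s)^\gamma$. On $(0,T]$, define the increments of a locally Lipschitz path $X$ by
\[
\dd X^0=\dd t,\qquad\dd X^1=\dd Y-g(Y)\dd W-f_0(Y)\dd t,\qquad\dd X^2=\dd W .
\]
By (R1) and (R2), $\|\mathbf S_{s,t}(X)\|\lesssim(t-s)^\gamma$ uniformly in $0<s<t\le T$. The signature therefore extends by continuity to a weakly geometric $\gamma$-H\"older rough path on $[0,T]$.

Let $\X$ be its image under the map sending a word $i_1\cdots i_q$ to $z_{(i_1,0)}\star\dots\star z_{(i_q,0)}$. This map is a morphism of graded Hopf algebras, because the $z_{(i,0)}$ are primitive. So $\X$ is multiplicative, satisfies Chen's relation, and obeys the required bounds on $\mathfrak M_0$. The bounds involving $z_{(0,k)}$ play no role below. They follow inductively from the sewing lemma, because a word containing the letter $0$ and a further letter has H\"older degree greater than $1$. Thus $\X$ is a multi-index rough path of regularity $\gamma$.

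On compact subsets of $(0,T]$ we have $F_{s,t}(y)=\sum_{i=1}^2f_i(y)(X^i_t-X^i_s)+O(|t-s|^2)$. So on $(0,T]$ the Davie solutions are the classical ones.

\emph{The second solution.} By construction, $Y$ is a classical solution on $(0,T]$. So is $Y+Z$, where
\begin{equation}\label{Zfull}
\dd Z=\big(g(Y+Z)-g(Y)\big)\dd W+\big(f_0(Y+Z)-f_0(Y)\big)\dd t,\qquad Z_{t_{k_0}}=\eps_{k_0}.
\end{equation}
The coefficients are bounded, and locally Lipschitz where $Y+Z>0$. Since $Y>0$ on $(0,T]$ and $0$ solves the differential equation, $Z$ exists and is positive on $(0,T]$.

Suppose that $Z_{t_k}\le\eps_k$. During the travel phase of stage $k$ the function $Z$ is non-decreasing, so it is at most $\eps_k$ there. On the amplification phase, let $\hat Z$ solve the differential equation in \eqref{Zfull} with $\hat Z_{t_{k+1}}=\eps_{k+1}$. Then $\hat Z\le C\eps_k$, and its final value is at least $\eps_k$. For a phase of the first kind this is Proposition \ref{prop:stage}(c), since $C\eps_k\le\tau_k$ keeps $Y+\hat Z$ in the window. For a phase of the second kind it holds because $\hat Z'=c_k\hat Z$. Solutions do not cross, so $Z\le\hat Z$ on this phase. In particular $Z_{t_{k+1}}\le\eps_{k+1}$.

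By induction, $Z\le C\eps_k$ on stage $k$ for all $k\ge k_0$, so $Z_t\to0$ as $t\to0$. The bound \eqref{apriori} holds for $Y$ and $Y+Z$ uniformly in $s>0$, and extends to $s=0$ by continuity. Both paths are therefore solutions on $[0,T]$ starting from $0$.

\emph{Flows.} By classical uniqueness at positive times, a solution starting from $y>0$ at time $0$ stays above $Y+Z$, and one starting from $y<0$ stays below $Y$. So for any flow solution, $\varphi_{0,t}$ is discontinuous at $0$ for small $t>0$.

Finally, let $f_0=0$. For $s>0$ let $\varphi_{s,t}$ be the classical flow, and for each $y$ let $\varphi_{0,\cdot}(y)$ be any solution starting from $y$. Such solutions exist by Proposition \ref{prop:apriori}. The flow property holds, and \eqref{apriori} bounds $J$ uniformly in $y$. Choosing $Y$ or $Y+Z$ at $y=0$ gives two global flow solutions.
\end{proof}

\begin{remark}\label{rem:false}
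Let $N<\alpha_1<p$, $\omega(r)=r^{\alpha_1-N}$ and $\omega_0=0$. Then $\Lambda(r)\asymp r^{\alpha_1-p}$ and \eqref{O} fails. We obtain $f\in\CC_b^{\alpha_1}$ and $f_0=0$ with two Davie solutions and two global flow solutions in the sense of \cite{BBH}. The step of \cite[Section 3.1]{BBH} which needs more regularity is the Lipschitz bound on the remainder of the log-ODE expansion, since that remainder contains $f^{(N)}$.
\end{remark}

\section{Translation of the RDE at low regularity}\label{sec5}

Given finitely supported maps $\ell_0,\dots,\ell_d\colon\mathfrak M\to\R$, the translation $T_\ell$ of \cite{Lin,BBH} is the substitution
\[
z_{(i,k)}\mapsto\sum_{z^\alpha\in\mathfrak M}\frac{\ell_i(z^\alpha)}{S(z^\alpha)}D^kz^\alpha,\qquad D=\sum_{i,k}z_{(i,k+1)}\partial_{z_{(i,k)}},
\]
extended multiplicatively to forests. It is applied to the extension of $\X$ to all degrees. The translated coefficients are
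\[
f_i^\ell=\sum_{z^\alpha\in\mathfrak M}\frac{\ell_i(z^\alpha)}{S(z^\alpha)}\Upsilon_f[z^\alpha],\qquad 0\le i\le d .
\]
We use the following result of \cite[Section 4.3]{BBH}, for smooth coefficients only: a path solves \eqref{RDE} driven by $T_\ell\X$ if and only if it solves
\begin{equation}\label{translated}
\dd Y=f_0^\ell(Y)\,\dd t+f^\ell(Y)\,\dd\X .
\end{equation}
This rests on the identity $\Upsilon_f[T_\ell z^\beta]=\Upsilon_{f^\ell}[z^\beta]$ and is not affected by Remark \ref{rem:false}.

We say that $T_\ell$ has \emph{order $M$} if $\ell_0(z_{(0,0)})=1$ and, apart from this value, all $\ell_i$ are supported in $\{z^\alpha\in\mathfrak M_0:|\alpha|\le M\}$. In general $T_\ell\X$ has regularity only $\gamma/M$, so its Euler expansion involves about $Mp$ derivatives of $f$. The next theorem shows that the solution extends to much rougher coefficients.

\begin{theorem}\label{thm:translation}
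Assume \eqref{O}. Let $T_\ell$ have order $M\ge1$, and let $f_0\in\CC_+^{\omega_0}$ and $f\in\CC^{n+M-1,\omega}$. Then \eqref{translated} has a unique maximal solution $Y$ from each initial condition. The solutions of \eqref{RDE} driven by $T_\ell\X$, with the same initial condition and mollified coefficients, converge to $Y$ uniformly on compact subsets of its interval of existence.

If only time is translated, that is $T_\ell z_{(i,0)}=z_{(i,0)}$ for $i\ge1$, it suffices that $f\in\CC^{n,\omega}\cap\CC^{M-1,1}$.
\end{theorem}

\begin{proof}
The functions $f^\ell$ and $f_0^\ell-f_0$ are polynomials in $f,\dots,f^{(M-1)}$, and $f^\ell=f$ if only time is translated. Under either hypothesis, $f^\ell\in\CC^{n,\omega}$ and $f_0^\ell-f_0$ is locally Lipschitz. Replacing $\omega_0(r)$ by $\omega_0(r)+r$ at most doubles $\Lambda$, so Theorem \ref{thm:unique} applies to \eqref{translated}.

Let $(f_0^j,f^j)$ be the mollified coefficients. By the result quoted above, the corresponding solutions solve \eqref{translated} with $(f_0^j,f^j)$ in place of $(f_0,f)$. Their translated coefficients are locally bounded in $C\times\CC^{n,\omega}$, and converge to $(f_0^\ell,f^\ell)$ in $C_{\rm loc}\times C^n_{\rm loc}$. Fix a compact piece of the trajectory of $Y$, and truncate the translated coefficients outside a neighbourhood of its range. Remark \ref{rem:stability} gives uniform convergence for the truncated equations. For large $j$, the truncation is then never seen.
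\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} L.~Agabiti, A.~Bonicelli, L.~Zambotti. Remainders of generalised Taylor expansions and a priori bounds for rough differential equations. arXiv:2607.18635.

\bibitem{Bai} I.~Bailleul. Flows driven by rough paths. \emph{Rev. Mat. Iberoam.} 31 (2015).

\bibitem{BBH} C.~Bellingeri, Y.~Bruned, Y.~Hou. Flows driven by multi-indices rough paths. arXiv:2502.14771.

\bibitem{BHLZ} Y.~Bruned, Y.~Hou, P.~Laubie, Z.~Zhu. Banach fixed point and flow approach for rough analysis. arXiv:2602.17437.

\bibitem{Dav} A.~M.~Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008). arXiv:0710.0772.

\bibitem{DGHT} A.~Deya, M.~Gubinelli, M.~Hofmanov\'a, S.~Tindel. One-dimensional reflected rough differential equations. \emph{Stochastic Process. Appl.} 129 (2019).

\bibitem{FO} P.~Friz, H.~Oberhauser. Non-standard approximations of the It\^o-map. arXiv:0808.0337.

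\bibitem{FV} P.~Friz, N.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GLN} L.~Galeati, J.-M.~Leahy, T.~Nilssen. On the well-posedness of (nonlinear) rough continuity equations. arXiv:2502.04982.

\bibitem{Gas} P.~Gassiat. Non-uniqueness for reflected rough differential equations. arXiv:2001.11914.

\bibitem{Gub} M.~Gubinelli. Ramification of rough paths. \emph{J. Differential Equations} 248 (2010).

\bibitem{HW} E.~Hairer, G.~Wanner. On the Butcher group and general multi-value methods. \emph{Computing} 13 (1974).

\bibitem{KL} H.~Kern, T.~Lyons. Flow techniques for non-geometric RDEs on manifolds. arXiv:2310.13556.

\bibitem{Lin} P.~Linares. Insertion pre-Lie products and translation of rough paths based on multi-indices. arXiv:2307.06769.

\bibitem{Lyo} T.~Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoam.} 14 (1998).

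\bibitem{Yin} K.~Ying. Non-explosion principles for branched rough differential equations with unbounded coefficients. arXiv:2606.09904.

\bibitem{ZY} J.~Zou, D.~Yang. The Lipschitz continuity of the solution to branched rough differential equations. arXiv:2408.03937.

\end{thebibliography}

\end{document}
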